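# A short proof of the canonical forest theorem for directed families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flenner and Guingona proved that every Boolean combination of balls from a directed family has a canonical representation: among the representing forests with the fewest balls, exactly one is the most top-heavy. We give a short proof by parity and one counting step, with no induction and no case analysis. The argument also shows that, among the representing forests of least size, the canonical one covers every point the fewest times. Its first step yields a short proof of the uniqueness of swiss cheese decompositions in unpackable families.

## 1. The theorem

A *directed family* on a set $U$ is a family of nonempty subsets of $U$, called *balls*, any two of which are nested or disjoint. As in [2], we assume that $U$ is a ball. A set is *constructible* if it is a finite Boolean combination of balls.

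A *forest* is a finite set $\mathcal S$ of balls. The *level* of $B\in\mathcal S$ is the number of members of $\mathcal S$ that properly contain $B$. These members form a chain, so this agrees with the definition in [2], which repeatedly removes maximal elements. Let $\ell_n(\mathcal S)$ be the number of members of level $n$.

The *children* of $B$ are the maximal members of $\mathcal S$ properly contained in $B$. Write $\operatorname{Sub}(B,\mathcal S)$ for the set of children. The forest $\mathcal S$ *represents* the set

$$
\operatorname{Ch}(\mathcal S)=\bigcup_{B\in\mathcal S\text{ of even level}}\Bigl(B\setminus\bigcup\operatorname{Sub}(B,\mathcal S)\Bigr). \tag{1}
$$

The *profile* of $\mathcal S$ is the sequence

$$
\bigl(|\mathcal S|,\,-\ell_0(\mathcal S),\,-\ell_1(\mathcal S),\,\dots\bigr).
$$

Write $\mathcal S\unlhd\mathcal T$ if the profile of $\mathcal S$ is lexicographically at most that of $\mathcal T$, and $\mathcal S\lhd\mathcal T$ if it is strictly smaller. This is the quasi-order of [2]: forests are compared first by size and then by top-heaviness.

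**Theorem 1** (Flenner–Guingona [2, Theorem 3.1]). *Every constructible set has exactly one $\unlhd$-minimal representative.*

Size alone does not give uniqueness. If the balls are $U=\{1,2,3\}$ and the singletons, then $\{1,2\}$ has two representatives of least size, $\{U,\{3\}\}$ and $\{\{1\},\{2\}\}$. The theorem selects the second.

### Previous work

Directed families underlie Adler's VC-minimal theories [1]. Holly [4] proved that swiss cheese decompositions are unique in algebraically closed valued fields. Her result extends to all *unpackable* families, in which no ball is a finite union of proper sub-balls. This extension appears in [2, Theorem 2.2], where the observation is credited to Dolich.

Theorem 1 covers all directed families. It is used in [2, §4] to obtain uniformly definable decompositions and codes for unary definable sets in VC-minimal theories. Those decompositions are applied to VC-density in [3].

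The only earlier proof of Theorem 1 that I know is the original one. (Numbering and comparisons refer to the arXiv version of [2].) That proof is an induction on the size of the forest. It compares the roots of two minimal forests and exchanges two auxiliary families of balls between them. Three claims, each proved by cases, show that the modified forests still represent the given set. A four-way comparison of cardinalities finishes the argument. Existence is proved separately, using disjunctive normal form and two procedures for merging swiss cheeses.

### What is new

The idea of exchanging balls between two minimal forests is due to Flenner and Guingona, and viewing sets as a Boolean ring is classical. The proof below makes three simplifications.

1. We recognize $\operatorname{Ch}(\mathcal S)$ as the symmetric difference of the members of $\mathcal S$. This gives existence and replaces the casewise verification of the exchange.
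2. We exchange at a maximal ball on which the two forests disagree. This removes the induction and the comparison of roots.
3. We observe that each forest contains exactly half of the exchanged balls. This replaces the four cardinality cases.

Section 2 is the complete proof and uses no outside result. Sections 3 and 4 are by-products: a pointwise minimality property that is not in [2], and a shorter proof of the unpackable theorem.

## 2. Proof of Theorem 1

**Parity.** Let $m_{\mathcal S}(x)$ be the number of members of $\mathcal S$ that contain $x$. These members form a chain. The point $x$ lies in $B\setminus\bigcup\operatorname{Sub}(B,\mathcal S)$ exactly when $B$ is the smallest member of this chain, and then $B$ has level $m_{\mathcal S}(x)-1$. Hence $x\in\operatorname{Ch}(\mathcal S)$ if and only if $m_{\mathcal S}(x)$ is odd. Writing $\triangle$ for symmetric difference, we get

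$$
\operatorname{Ch}(\mathcal S\mathbin\triangle\mathcal T)=\operatorname{Ch}(\mathcal S)\mathbin\triangle\operatorname{Ch}(\mathcal T). \tag{2}
$$

**Existence.** By (2), the sets that have a representative are the finite symmetric differences of balls. They are closed under complement, since $U$ is a ball. They are closed under intersection, since $\cap$ distributes over $\triangle$ and the intersection of two balls is a ball or empty. So every constructible set has a representative. Those of least size have only finitely many profiles, so one of them is $\unlhd$-minimal.

**Uniqueness.** Let $\mathcal S\ne\mathcal T$ be representatives of $X$ of least size. Choose a ball $C$ maximal under inclusion in $\mathcal S\mathbin\triangle\mathcal T$, and name the forests so that $C\in\mathcal S$. We find a representative $\mathcal S'\lhd\mathcal S$. This shows that $\mathcal S$ and $\mathcal T$ cannot both be $\unlhd$-minimal.

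*Step 1: partition $C$.* By (2), each point of $C$ lies in an even number of members of $\mathcal S\mathbin\triangle\mathcal T$, and hence in one other than $C$. By maximality, that ball is a proper subset of $C$. So the children of $C$ in the forest $\mathcal S\cup\mathcal T$ partition $C$, and there are at least two of them.

Let $\mathcal K$ consist of $C$ and these children. Then $|\mathcal K|\ge3$, and every point lies in zero or two members of $\mathcal K$. By (2), both $\mathcal S'=\mathcal S\mathbin\triangle\mathcal K$ and $\mathcal T\mathbin\triangle\mathcal K$ represent $X$.

*Step 2: count.* Since

$$
|\mathcal S|\le|\mathcal S'|=|\mathcal S|+|\mathcal K|-2\,|\mathcal S\cap\mathcal K|,
$$

the forest $\mathcal S$ contains at most half of $\mathcal K$. The same holds for $\mathcal T$. But $\mathcal K\subseteq\mathcal S\cup\mathcal T$, so each contains exactly half. Therefore $|\mathcal S'|=|\mathcal S|$ and $|\mathcal K\setminus\mathcal S|=|\mathcal K|/2>1$.

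*Step 3: compare levels.* Let $n$ be the level of $C$ in $\mathcal S$. The forests $\mathcal S$ and $\mathcal S'$ differ only in balls contained in $C$. So their other members are the same and have the same levels. In either forest, a member contained in $C$ has level at least $n$, with equality exactly when it is maximal among the members contained in $C$.

In $\mathcal S$, the only such maximal member is $C$. In $\mathcal S'\subseteq(\mathcal S\cup\mathcal T)\setminus\{C\}$, every member of $\mathcal K\setminus\mathcal S$ is one, because it is a child of $C$ in $\mathcal S\cup\mathcal T$. Thus $\ell_i(\mathcal S')=\ell_i(\mathcal S)$ for $i<n$, and $\ell_n(\mathcal S')>\ell_n(\mathcal S)$. Hence $\mathcal S'\lhd\mathcal S$. ∎

## 3. Pointwise minimality

Write $\mathcal S_X$ for the $\unlhd$-minimal representative of $X$. Any representative of $X$ that is order-isomorphic to $\mathcal S_X$ has the same profile, and so equals $\mathcal S_X$. This is the form of Theorem 1 used to code definable sets in [2, §4].

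The proof also characterizes $\mathcal S_X$ without the lexicographic order.

**Theorem 2.** *If $\mathcal S$ is a representative of $X$ of least size, then $m_{\mathcal S_X}(x)\le m_{\mathcal S}(x)$ for every $x\in U$. If $\mathcal S\ne\mathcal S_X$, the inequality is strict for some $x$.*

*Proof.* Suppose $\mathcal S\neq\mathcal S_X$, and let $C$ be maximal in $\mathcal S\mathbin\triangle\mathcal S_X$. Then $C\in\mathcal S$, since otherwise Steps 1–3 would improve $\mathcal S_X$. Those steps, with $\mathcal T=\mathcal S_X$, give a representative $\mathcal S'=\mathcal S\mathbin\triangle\mathcal K$ of least size with $\mathcal S'\lhd\mathcal S$.

Outside $C$ we have $m_{\mathcal S'}=m_{\mathcal S}$. A point of $C$ lies in exactly one ball $B\in\mathcal K\setminus\{C\}$. In passing to $\mathcal S'$ it loses $C$, and it gains $B$ if $B\notin\mathcal S$ or loses $B$ if $B\in\mathcal S$. So its multiplicity stays the same or drops by two. The drop occurs somewhere, because $|\mathcal S\cap\mathcal K|=|\mathcal K|/2>1$.

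Repeat with $\mathcal S'$ in place of $\mathcal S$. There are only finitely many profiles of this size, so the process stops, and it can stop only at $\mathcal S_X$. ∎

## 4. Unpackable families

A *swiss cheese* is a set presented as $A\setminus(H_1\cup\dots\cup H_r)$ with $r\ge0$. Here $A$ is a ball, the *wheel*, and the $H_i$ are pairwise disjoint proper sub-balls of $A$, the *holes*. A *decomposition* of $X$ is a finite collection of pairwise disjoint swiss cheeses with union $X$, in which no wheel equals a hole.

The terms of (1) form a decomposition $\mathcal D(\mathcal S)$ of $\operatorname{Ch}(\mathcal S)$. They are disjoint because a point has at most one smallest member of $\mathcal S$ containing it. No wheel is a hole because wheels have even level and holes have odd level. Thus every constructible set has a decomposition, which is [2, Lemma 2.1].

**Theorem 3** ([2, Theorem 2.2 and Corollary 2.3]). *The following are equivalent.*

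- (a) *The family is unpackable.*
- (b) *A ball covered by finitely many balls is contained in one of them.*
- (c) *The underlying set of a swiss cheese determines its wheel and its holes.*
- (d) *Every constructible set has exactly one decomposition.*
- (e) *Every constructible set has exactly one representative.*

*Proof.* Suppose (a) fails, so that some ball $A$ is a union of proper sub-balls $B_1,\dots,B_r$. Keeping only the maximal ones, we may take them to be pairwise disjoint, and $r\ge2$. This cover violates (b). The identity $B_1=A\setminus(B_2\cup\dots\cup B_r)$ violates (c). The collections $\{A\}$ and $\{B_1,\dots,B_r\}$ violate (d) and (e).

Now assume (a). If finitely many balls cover a ball $A$ and none contains it, then those meeting $A$ are proper sub-balls with union $A$. This proves (b). Step 1 of Section 2 did not use minimality of size, and it partitions a ball into proper sub-balls whenever a set has two different representatives. This proves (e).

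Take any decomposition, and let $\mathcal S$ be the set of all its wheels and holes. We show that the decomposition is $\mathcal D(\mathcal S)$, with the same wheels and holes. Together with (e), this proves (d), and the case of a single cheese proves (c).

Suppose two of the cheeses, $D$ and $D'$, have wheels $A\subseteq A'$. Since $D\cap D'=\emptyset$, their holes together cover $A$. By (b), one of these holes contains $A$. It must be a hole of $D'$, and the containment is proper because no wheel is a hole.

Consequently, if we fix a cheese $D$ with wheel $A$, every other cheese $D'$ is in one of three positions:

- the wheel of $D'$ is disjoint from $A$;
- the wheel of $D'$ lies properly inside a hole of $D$;
- $A$ lies properly inside a hole of $D'$, and so is disjoint from its other holes.

In particular, no ball is used by two cheeses. In the first two positions, no ball of $D'$ contains $A$. In the third, exactly two do: the wheel and one hole. Hence $A$ has even level in $\mathcal S$.

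The list also shows that every member of $\mathcal S$ properly contained in $A$ is a subset of a hole of $D$. So the holes of $D$ are exactly the children of $A$, and they have odd level. The wheels are therefore exactly the members of even level, and the decomposition is $\mathcal D(\mathcal S)$. ∎
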